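# Frobenius splitting of Hilbert schemes of points on surfaces with rational double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Thomsen proved that the Hilbert schemes of points of a smooth Frobenius split surface are Frobenius split. We extend this to surfaces with rational double points, for every prime and every number of points, and show that it fails for log terminal surfaces. The main step is that these Hilbert schemes are normal, and in particular reduced, in every characteristic, including zero.

## 1. Introduction

The field $k$ is algebraically closed of characteristic $p\ge0$. A surface is an integral quasi-projective $k$-scheme of dimension two. We write $X^{[n]}$ for the Hilbert scheme of $n$ points of $X$, with its natural scheme structure. For $p>0$, a scheme is *split* if $\mathcal O\to F_*\mathcal O$ has an $\mathcal O$-linear retraction.

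### Previous results

Kumar and Thomsen [KT] proved that $X^{[n]}$ is split if $X$ is a smooth split surface and $p>2$; see also [BK, Ch. 7]. Yobuko [Yo, Thm. 5.6] proved a strong converse for smooth projective $X$. Peng's recent preprint [Pe] treats moduli of sheaves of higher rank on smooth projective Poisson surfaces, for $p>2$. All these results assume that the surface is smooth.

For surfaces with rational double points, the results I know are in characteristic zero and mostly concern the reduced scheme $X^{[n]}_{\rm red}$. Zheng [Zh] proved irreducibility. Craw, Gammelgaard, Gyenge and Szendrői [CGGS] identified $(\mathbb C^2/\Gamma)^{[n]}_{\rm red}$ with a quiver variety. Craw and Yamagishi [CY] showed that $X^{[n]}_{\rm red}$ is normal with canonical singularities. To my knowledge, reducedness of $X^{[n]}$ for all rational double points was known only for $n\le7$, in characteristic zero [CY]. Split schemes are reduced, so an extension of [KT] to these surfaces must settle this question in characteristic $p$.

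### New results

**Theorem A.** *Let $p>0$, let $X$ be a normal surface with at worst rational double points, and let $n\ge1$. Then the scheme $X^{[n]}$ is split if and only if $X$ is split.*

**Theorem B.** *Let $X$ be a normal surface with at worst rational double points, in any characteristic. For every $n\geq 1$, the scheme $X^{[n]}$ is reduced, irreducible and normal of dimension $2n$. The complement of $(X_{\rm reg})^{[n]}$ has codimension at least two.*

There is no restriction on $p$ in terms of $n$ or of the singularities. The exceptional rational double points in characteristics $2,3,5$ are included. No novelty is claimed when $X$ is smooth.

By [BK, Thm. 1.2.8], Theorem A has the following consequence.

**Corollary.** *If $X$ as in Theorem A is projective and split, then $H^i(X^{[n]},L)=0$ for every ample line bundle $L$ and every $i>0$.*

This applies to projective Gorenstein toric surfaces, to Du Val del Pezzo surfaces when $p>5$ [KaT], and to K3 surfaces with rational double points whose minimal resolution is ordinary.

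In Theorem A, "rational double points" cannot be weakened to "log terminal singularities".

**Proposition C.** *For every $p\equiv1\pmod3$ there is a split projective surface $X$, with only quotient singularities of type $\frac13(1,1)$, such that $X^{[2]}$ is not split.*

### Method

As in [CGGS], we compare modules over the singularity with modules over a preprojective algebra. The difficulties are to keep track of scheme structures, and that taking invariants is not exact in characteristic $p$.

We introduce rings $B_v$, indexed by dimension vectors, that replace the invariant rings of the moment map fibres. For large $v$, the ring $B_v$ detects any given nonzero function on the scheme of modules over the singularity. Frobenius splitting of Schubert varieties shows that $B_v$ does not change as $v$ is lowered to $n\delta$. For $v=n\delta$ we can use a complete intersection of the kind studied by Gan and Ginzburg [GG].

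## 2. Notation and quoted results

Let $Q$ be an extended Dynkin quiver of type $\tilde A_r$ ($r\ge1$), $\tilde D_r$ or $\tilde E_r$, with extending vertex $0$ and double $\bar Q$. Write
$$\sum_{a\in Q}(aa^*-a^*a)=\sum_i\mu_i,$$
with $\mu_i$ based at the vertex $i$. Let $\Pi=k\bar Q/(\mu_i)_i$ be the preprojective algebra, graded by path length. Let $e$ be the idempotent at $0$, and put $R=e\Pi e$.

For a representation $V$ of $\bar Q$, let $T_i=\bigoplus V_j$, summed over the arrows $i\to j$ of $\bar Q$, and let $t_i=\dim T_i$. With suitable signs, the arrows at $i$ form maps
$$V_i\xrightarrow{\ \beta_i\ }T_i\xrightarrow{\ \alpha_i\ }V_i,\qquad \alpha_i\beta_i=\mu_i .$$
Let $k_i$ be the one-dimensional representation at $i$, with dimension vector $\varepsilon_i$. The symmetric form on dimension vectors is given by $(v,\varepsilon_i)=2v_i-t_i$. It is positive semidefinite with radical $\mathbb Z\delta$, where $\delta_0=1$ and all $\delta_i>0$.

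We use the following known results. The first four hold in every characteristic.

**(F1)** The algebra $\Pi/\Pi e\Pi$ is the preprojective algebra of a Dynkin quiver, so it is finite-dimensional. Moreover $R\cong k[x,y,z]/(f_0)$, with $f_0$ as follows ([Sch]; compare [GL, §8]).

| Type | $f_0$ |
|---|---|
| $A_r$ | $xy+z^{r+1}$ |
| $D_{2r}$ | $z^2+x^2y+xy^r$ |
| $D_{2r+1}$ | $z^2+x^2y+y^rz$ |
| $E_6$ | $z^2+x^3+y^2z$ |
| $E_7$ | $z^2+x^3+xy^3$ |
| $E_8$ | $z^2+x^3+y^5$ |

Thus $Y=\operatorname{Spec}R$ is a normal surface. Its only singular point $o$ is defined by $R_+$.

**(F2)** (Artin's normal forms [Ar].) The completed local ring of a rational double point is $k[[x,y,z]]/(f)$, where $f$ is one of the weighted homogeneous polynomials $f_0$ above, plus a polynomial whose terms have higher weight.

**(F3)** (Donkin [Do].) For any quiver, the invariants of $GL(v)=\prod_iGL(v_i)$ on the representation space are generated by the coefficients of $\det(1+sc)$, for oriented cycles $c$.

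If the factor $GL(v_0)$ is omitted, one adds the matrix entries of paths from $0$ to $0$. This version follows from the first by replacing $V_0$ with a one-dimensional space and each arrow at $0$ with its components.

**(F4)** (Crawley-Boevey [CB, Thms. 1.1 and 1.2].) For any quiver put $g(\gamma)=1-\frac12(\gamma,\gamma)$.

* (a) The preprojective algebra has a simple module of dimension $\gamma$ if and only if $\gamma$ is a positive root and $g(\gamma)>\sum g(\gamma^{(j)})$ for every decomposition of $\gamma$ into at least two positive roots $\gamma^{(j)}$.
* (b) If $g(\gamma)\ge\sum g(\gamma^{(j)})$ for every decomposition into positive roots, then the scheme of representations of the preprojective algebra of dimension $\gamma$ has dimension $\sum_i\gamma_i^2-1+2g(\gamma)$.

**(F5)** (Good filtrations, $p>0$; [Ja, II.4], [BK, §4.2], [Do].) Modules with a good filtration over a connected reductive group have no higher cohomology. They are closed under direct summands, tensor products and restriction to Levi subgroups. The property can be tested on the derived group. Coordinate rings of representation spaces of quivers have good filtrations.

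**(F6)** (Mathieu, $p>0$; [BK, Thms. 4.1.15 and 4.2.13].) Let $G$ be semisimple and simply connected. Each $G/P$ has a $B$-canonical splitting compatible with all Schubert varieties. If a $G$-scheme has a $B$-canonical splitting, its ring of global functions has a good filtration. Here *canonical* means invariant under the maximal torus and killed by the divided powers, of order at least $p$, of the simple root vectors.

In characteristic zero, linear reductivity replaces every use of good filtrations below.

## 3. A lemma on complexes

**Lemma 1.** *Let $C$ be the coordinate ring of the space of triples of linear maps*
$$\beta:V\to T,\qquad\alpha:T\to V',\qquad\xi:V\to V'.$$
*Let $\mathfrak p$ and $\mathfrak q$ be the ideals generated by the entries of $\xi$ and of $\xi-\alpha\beta$ respectively. Then $\mathfrak p+\mathfrak q$ is radical. If $p>0$, then $\mathfrak p\cap\mathfrak q$ has a good filtration for $H=GL(V)\times GL(T)\times GL(V')$.*

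*Proof.* The first assertion says that the scheme of complexes $\{\alpha\beta=0\}$ is reduced, which holds over every field [DS].

For the second we use the relation with Schubert varieties found by Musili and Seshadri [MS]. Send a triple to the flag $F_1\subset F_2$ in $V\oplus T\oplus V'$ given by
$$F_1=\{(x,\beta x,\xi x)\},\qquad F_2=\{(x,t,(\xi-\alpha\beta)x+\alpha t)\}.$$
This identifies $\operatorname{Spec}C$, $H$-equivariantly, with the opposite big cell around the flag $V\subset V\oplus T$. The ideals $\mathfrak p$ and $\mathfrak q$ define the intersections of this cell with the Schubert varieties $\{F_1\subset V\oplus T\}$ and $\{V\subset F_2\}$.

By (F6), $C$ has a splitting $\phi$ compatible with $\mathfrak p$ and $\mathfrak q$, hence with $J=\mathfrak p\cap\mathfrak q$. It is canonical for the derived group of $H$, whose simple roots are among those of $SL(V\oplus T\oplus V')$. Then $\phi\times\phi$ restricts to a canonical splitting of the finitely generated ring $C\times_{C/J}C\subset C\times C$. So this ring has a good filtration. As an $H$-module it is $C\oplus J$, so $J$ has one too. ∎

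## 4. The scheme of $R$-modules

Let $\operatorname{Rep}_nR=\operatorname{Spec}A_n$ be the scheme of $R$-module structures on $k^n$, with universal representation $\rho:R\to\operatorname{Mat}_n(A_n)$. Grade $A_n$ by giving degree $d$ to the entries of $\rho(c)$ for $c\in R_d$.

Let $v$ be a dimension vector with $v_0=n$, where $n=0$ is allowed. Let $P_v$ be the coordinate ring of the space $\operatorname{Rep}_v$ of representations of $\bar Q$, and put
$$G_v=\prod_{i\ne0}GL(v_i),\qquad I_v=P_v^{G_v}.$$
Adjoin to $P_v$ the entries of a generic matrix $\xi_i\in\operatorname{End}(k^{v_i})$ at every vertex, including $0$, and give them degree two. The resulting ring $P_v[\xi]$ belongs to the quiver $\bar Q$ with a loop added at each vertex, so (F3) applies to it.

Let $N_v\subset P_v[\xi]^{G_v}$ be the ideal of invariants that vanish at $\xi=0$. Let $m:P_v[\xi]\to P_v$ be the substitution $\xi_i\mapsto\mu_i$. Define
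$$\mathfrak a_v=m(N_v),\qquad B_v=I_v/\mathfrak a_v .$$
Here $\mathfrak a_v$ is a homogeneous ideal of $I_v$.

An element of $e\,k\bar Q\,e$ gives a matrix with entries in $I_v$. If the element lies in the ideal generated by the $\mu_i$, these entries lie in $\mathfrak a_v$. We obtain a representation $R\to\operatorname{Mat}_n(B_v)$, that is, a graded homomorphism
$$\theta_v:A_n\to B_v .$$

**Lemma 2.** *Let $i\ne0$. If $f\in I_v$ vanishes at all points of $\operatorname{Rep}_v$ where $\mu_i=0$, then $f\in\mathfrak a_v$.*

*Proof.* In $P_v[\xi_i]$ put $\mathfrak p=(\xi_i)$ and $\mathfrak q=(\xi_i-\alpha_i\beta_i)$. These are the ideals of Lemma 1, for $V=V'=V_i$ and $T=T_i$, tensored with the coordinate ring of the remaining arrows. So $\mathfrak p+\mathfrak q$ is radical and contains $f$.

The action of $G_v$ is obtained from that of $H$ by restricting to a Levi subgroup, identifying factors diagonally, and omitting the factors at $0$. By Lemma 1 and (F5), $H^1(G_v,\mathfrak p\cap\mathfrak q)=0$. The exact sequence
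$$0\to\mathfrak p\cap\mathfrak q\to\mathfrak p\oplus\mathfrak q\to\mathfrak p+\mathfrak q\to0$$
therefore gives $f=f_1+f_2$ with invariant $f_1\in\mathfrak p$ and $f_2\in\mathfrak q$. Applying $m$ gives $f=m(f_1)\in\mathfrak a_v$. ∎

The next lemma is a scheme-theoretic form of the reduction of quiver varieties to dominant weights (compare [Ma]).

**Lemma 3.** *If $v\ge n\delta$ and $v_0=n$, then adding copies of the $k_i$, $i\neq0$, to a representation induces an isomorphism $B_v\to B_{n\delta}$ that carries $\theta_v$ to $\theta_{n\delta}$.*

*Proof.* Suppose $b=v-n\delta\neq0$. Since $b_0=0$, we have $(b,b)>0$. Hence some $i\ne0$ satisfies $b_i>0$ and $(v,\varepsilon_i)=(b,\varepsilon_i)>0$, that is, $2v_i>t_i$. By induction it suffices to show that $V\mapsto V\oplus k_i$ induces an isomorphism $B_v\to B_{v-\varepsilon_i}$.

Extend $\xi_i$ by zero. The restriction map
$$P_v[\xi]^{G_v}\to P_{v-\varepsilon_i}[\xi]^{G_{v-\varepsilon_i}}$$
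is surjective by (F3). It preserves the degree in $\xi$ and commutes with $m$. So $I_v\to I_{v-\varepsilon_i}$ is surjective and maps $\mathfrak a_v$ onto $\mathfrak a_{v-\varepsilon_i}$. It remains to show that any $f$ in its kernel lies in $\mathfrak a_v$.

Let $V\in\operatorname{Rep}_v$ satisfy $\alpha_i\beta_i=0$. Then
$$\operatorname{rk}\alpha_i+\operatorname{rk}\beta_i\le t_i<2v_i,$$
so $\alpha_i$ is not surjective or $\beta_i$ is not injective. Thus $k_i$ is a quotient or a subrepresentation of $V$. The closure of the $GL(v_i)$-orbit of $V$ then contains a point $V'\oplus k_i$, so $f(V)=0$. Lemma 2 now applies. ∎

**Proposition 4.** *The map $\theta_{n\delta}:A_n\to B_{n\delta}$ is an isomorphism.*

*Proof of surjectivity.* Put $v=n\delta$ and $v'=v-n\varepsilon_0$. Let $\mathfrak b\subset I_v$ be the ideal generated by the entries of paths of positive length from $0$ to $0$. By (F3), these entries and the subring $I_{v'}$ generate $I_v$. Hence setting the arrows at $0$ to zero identifies $I_v/\mathfrak b$ with $I_{v'}$.

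The image of $\mathfrak a_v$ under this map contains $\mathfrak a_{v'}$, because $N_{v'}\subset N_v$. So $B_v/(A_n)_+B_v$ is a quotient of $B_{v'}$. By Lemma 3 with $n=0$, we have $B_{v'}=k$. The graded Nakayama lemma gives surjectivity.

*Proof of injectivity.* Fix $d\ge1$ and put $\bar A=A_n/(A_n)_{>d}$. We construct $v\ge n\delta$ and a homomorphism $B_v\to\bar A$ whose composite with $\theta_v$ is the quotient map. Lemma 3 then gives $\ker\theta_{n\delta}=\ker\theta_v\subset(A_n)_{>d}$. As $d$ is arbitrary, this suffices.

*Step 1: characteristic polynomials.* By (F1), all sufficiently long paths lie in $\Pi e\Pi$. Hence $\Pi e/\Pi eR_+$ is finite-dimensional, and $\Pi e$ is a finitely generated right $R$-module.

So $L=\Pi e\otimes_R\operatorname{Frac}R$ is a finite-dimensional representation of $\Pi$ over $\operatorname{Frac}R$. Its component $L_0$ is one-dimensional, with $R$ acting by multiplication. Every cycle preserves the image of $\Pi e$ in $L$. Since $R$ is normal, its characteristic polynomial has coefficients in $R$.

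Over $\operatorname{Frac}(R^{\otimes n})$, let $M$ be the direct sum of the base changes of $L$ along the $n$ inclusions $R\to R^{\otimes n}$. By (F3), every $GL(\dim M)$-invariant takes a value at $M$ that lies in $(R^{\otimes n})^{\mathfrak S_n}$.

The multiplicative polynomial law $\det\circ\rho$ defines the norm homomorphism $\nu:(R^{\otimes n})^{\mathfrak S_n}\to A_n$ of [De, §6.3]. It satisfies
$$\nu\big((1+sc)^{\otimes n}\big)=\det(1+s\rho(c))\qquad(c\in R).\tag{1}$$
For any $v\ge\dim M$ with $v_0=n$, evaluate at the direct sum of $M$ and copies of the $k_i$, and then apply $\nu$. This gives a homomorphism
$$\psi:P_v^{GL(v)}\to\bar A .$$
Its values on the coefficients of $\det(1+sc)$ do not depend on $v$.

*Step 2: matrix entries.* Define a representation $W$ of $\bar Q$ over $\bar A$, which need not satisfy the relations of $\Pi$. Put $W_0=\bar A^n$. For $i\ne0$ put $W_i=\bigoplus_q q\otimes W_0$, where $q$ runs over the paths from $0$ to $i$ of length at most $d$ that do not return to $0$. An arrow $a$ acts as follows:

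* if $a$ starts at $0$, by $x\mapsto a\otimes x$;
* if $a$ ends at $0$, by $q\otimes x\mapsto\rho(aq)x$;
* otherwise by $q\otimes x\mapsto aq\otimes x$, read as zero if $aq$ has length greater than $d$.

Every path $c$ from $0$ to $0$ acts on $W_0$ by $\rho(c)$. Indeed, it suffices to check paths that return to $0$ only at their end. For these the claim holds by construction, since $\rho(c)=0$ over $\bar A$ when $c$ has length greater than $d$.

Every cycle avoiding $0$ acts by a strictly triangular matrix. After adding free summands at the vertices $i\ne0$, on which all arrows vanish, we may assume $\dim W\ge n\delta$.

*Step 3: combining the two.* Put $v'=\dim M-n\varepsilon_0$, $v''=\dim W$ and $v=v'+v''$. Direct sum of representations gives a map $I_v\to I_{v'}\otimes I_{v''}$. On the first factor, which is a subring of $P_{\dim M}^{GL(\dim M)}$, apply $\psi$. On the second, evaluate at $W$. We obtain
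$$\varphi:I_v\to\bar A .$$
It sends the matrix of each path $c$ from $0$ to $0$ to $\rho(c)$.

We claim that $\varphi=\psi$ on $P_v^{GL(v)}$. By (F3) it suffices to check $\det(1+sc)$ for cycles $c$. If $c$ avoids $0$, the claim follows from $\det(1+sc\,|\,W)=1$. If $c$ passes through $0$, rotate it so that it is based at $0$ and use (1).

By (F3), the ideal $\mathfrak a_v$ is generated by elements of two kinds. In both, $c$ is a linear combination of closed paths at one vertex that maps to zero in $\Pi$.

* The first kind are entries of such a $c$ based at $0$. These are killed by $\varphi$ because $\rho(c)=0$.
* The second kind are the nonconstant coefficients of $\det(1+sc)$. These are killed by $\psi$ because $M$ is a $\Pi$-module, and hence by $\varphi$.

So $\varphi$ factors through $B_v$, and $\varphi\circ\theta_v$ is the quotient map. ∎

## 5. The Hilbert scheme of $Y$ as a quotient

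Let $Q_\infty$ be $Q$ with a new vertex $\infty$ and one arrow $\infty\to0$. The next two lemmas are essentially contained in [CB] and [Lu, §12].

**Lemma 5.** *A finite-dimensional simple module over the preprojective algebra of $Q_\infty$, of dimension at most one at $\infty$, has dimension vector $\varepsilon_\infty$, some $\varepsilon_i$, or $\delta$.*

*Proof.* If the dimension at $\infty$ is zero, this follows from (F4a), since $g=0$ on real roots of $Q$ and $g=1$ on multiples of $\delta$.

Suppose the dimension vector is $\gamma=\varepsilon_\infty+b$ with $b\ne0$. By simplicity, at each vertex $i$ of $Q$ the outgoing map is injective and the incoming map is surjective. Their composite is zero, so $(\gamma,\varepsilon_i)\le0$. Thus $(b,\varepsilon_0)\le1$, and $(b,\varepsilon_i)\le0$ for $i\neq0$. Also $\sum_i\delta_i(b,\varepsilon_i)=0$.

If $(b,\varepsilon_0)=1$, it follows that $b_0\delta-b$ is the fundamental weight of the finite root system at a vertex $i$ with $\delta_i=1$. Such a weight is minuscule and does not lie in the root lattice, a contradiction.

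Hence all $(b,\varepsilon_i)$ vanish, and $b=r\delta$ with $r\ge1$. But then $g(\gamma)=r=g(\varepsilon_\infty)+r\,g(\delta)$, contradicting (F4a). ∎

Call a $\Pi$-module *nilpotent* if all its composition factors are among the $k_i$.

**Lemma 6.**

1. *Every finite-dimensional $\Pi$-module is the direct sum of a nilpotent module and a module whose composition factors all have dimension $\delta$.*
2. *The set $\Lambda_v\subset\operatorname{Rep}_v$ of nilpotent $\Pi$-modules has dimension at most $\frac12\dim\operatorname{Rep}_v$. In particular, $\dim\Lambda_{\ell\delta}\le\dim GL(\ell\delta)$.*

*Proof.* (1) Let $E$ be simple of dimension $\delta$. Then $0\to E_i\to T_i\to E_i\to0$ is exact, by simplicity and the equality $t_i=2\delta_i$. In an extension $0\to E\to V\to k_i\to0$, a lift of the generator of $k_i$ can therefore be corrected by an element of $E_i$ so that $\beta_i$ kills it. Thus $\operatorname{Ext}^1(k_i,E)=0$, and dually $\operatorname{Ext}^1(E,k_i)=0$. Now use Lemma 5.

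(2) A nonzero nilpotent module $V$ has a vertex $i$ with $c=\dim\operatorname{coker}\alpha_i>0$. Replacing $V_i$ by $\operatorname{im}\alpha_i$ gives a nilpotent submodule $V'$ of dimension $v'=v-c\varepsilon_i$.

The module $V$ is determined by the subspace $V'_i\subset V_i$, the module $V'$, and an extension of $\beta_i$ from $V'_i$ to $V_i$ with values in $\ker\alpha_i$. For fixed $i$ and $c$, these modules therefore form a set of dimension at most
$$cv'_i+\dim\Lambda_{v'}+c(t_i-v'_i)=\dim\Lambda_{v'}+ct_i .$$
Since $\frac12\dim\operatorname{Rep}_v=\frac12\dim\operatorname{Rep}_{v'}+ct_i$, induction gives the bound. The last assertion follows from $(\delta,\delta)=0$. ∎

Now put $v=n\delta$, $G=G_v$ and $N=\dim GL(v)$. Define a closed subscheme
$$Z\subset\operatorname{Rep}_v\times k^n\times(k^n)^*=\{(V,u,w)\}$$
by the $N$ scalar equations
$$\mu_0+uw=0,\qquad\mu_i=0\quad(i\ne0).\tag{2}$$
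Summing traces gives $wu=0$. So $Z$ is the scheme of representations of the preprojective algebra of $Q_\infty$ of dimension $\gamma=\varepsilon_\infty+n\delta$.

By (F4a), any decomposition of $\gamma$ into positive roots can be refined to one into dimension vectors of simple modules without decreasing $\sum g$. By Lemma 5, this sum is at most $n=g(\gamma)$. So (F4b) gives $\dim Z=N+2n$. The ambient space has dimension $2N+2n$. Hence (2) is a regular sequence, and $Z$ is Cohen–Macaulay of pure dimension $N+2n$.

Let $Z^\circ\subset Z$ be the open subscheme where the vectors $cu$, for $c\in e\,k\bar Q\,e$, span $k^n$. Let $U\subset\operatorname{Rep}_nR\times k^n$ be the open subscheme of modules with a generating vector. By its functor of points, $U$ is the frame bundle of the tautological bundle on $Y^{[n]}$. In particular, $U\to Y^{[n]}$ is a $GL_n$-torsor.

**Proposition 7.** *There is a $G$-invariant affine morphism $\pi:Z^\circ\to U$ with $(\pi_*\mathcal O_{Z^\circ})^G=\mathcal O_U$. The preimage of the locus $U_o$ of modules supported at $o$ has codimension at least $n$ in $Z^\circ$.*

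*Proof.* *Step 1: the invariants of $Z$.* Let $S=k[\xi]$ act on $\tilde P=P_v[u,w]$ through the left-hand sides of (2). These form a regular sequence, so $\operatorname{Tor}^S_j(\tilde P,k)=0$ for $j>0$. Thus the normalized bar complex
$$\cdots\to\tilde P\otimes S_+\otimes S_+\to\tilde P\otimes S_+\to\tilde P\to k[Z]\to0$$
is exact. It is graded, with $u$ and $w$ of degree one, and it is finite in each degree.

Each $\tilde P\otimes S_+^{\otimes j}$ is a direct summand of the coordinate ring of a quiver representation space, so it is $G$-acyclic by (F5). A finite left resolution by acyclic modules remains exact after taking invariants. Therefore
$$k[Z]^G=\operatorname{coker}\big(N_v[u,w]\to I_v[u,w]\big).$$
Setting $w=0$ and using Proposition 4, we get
$$k[Z]^G/(w)=B_v[u]=A_n[u].\tag{3}$$

*Step 2: the points of $Z^\circ$.* For a path $c$ from $0$ to $0$, the function $wcu$ is the trace of a cycle through $\infty$. Traces depend only on composition factors, so by Lemma 5 it vanishes at every point of $Z$. Hence $w=0$ at every point of $Z^\circ$. These points are therefore the pairs $(V,u)$ where $V$ is a $\Pi$-module and $Ru=V_0$.

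Let $Z_\ell\subset Z^\circ$ be the set where the nilpotent summand of $V$ has dimension $\ell\delta$. By Lemma 6, the sets $Z_0,\dots,Z_n$ cover $Z^\circ$. A point of $Z_\ell$ is given by three pieces of data:

* a decomposition of the underlying graded vector space, which depends on $N-\dim GL(\ell\delta)-\dim GL((n-\ell)\delta)$ parameters;
* a point of $\Lambda_{\ell\delta}\times k^\ell$;
* a point of the scheme $Z$ for $n-\ell$, which has dimension $\dim GL((n-\ell)\delta)+2(n-\ell)$.

Using Lemma 6(2), we obtain
$$\dim Z_\ell\le N+2n-\ell.\tag{4}$$

*Step 3: $Z^\circ$ is reduced.* By (4), $Z_0$ is dense in $Z^\circ$. At a point of $Z_0$, the quotient $V/\Pi u$ vanishes at the vertex $0$, while all its composition factors have dimension $\delta$. So $V=\Pi u$.

By the trace pairing, the cokernel of the differential of (2) at this point is dual to the space of endomorphisms of $V$ that kill $u$. This space is zero, so $Z$ is smooth there. Being Cohen–Macaulay and generically reduced, $Z^\circ$ is reduced. Hence $w=0$ on $Z^\circ$ as a scheme.

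The open set $Z^\circ$ is defined by the nonvanishing of $G$-invariant minors. It is therefore the preimage of an open subscheme of $\operatorname{Spec}k[Z]^G$, and $w=0$ on that subscheme. By (3), that subscheme is $U$. This gives $\pi$.

*Step 4: the locus over $o$.* The ideal $R_+$ acts nontrivially on $E_0$ for every simple module $E$ of dimension $\delta$. Otherwise $\Pi_+E_0$ would be a proper submodule, hence zero, which would force $E=E_0$. Therefore $\pi^{-1}(U_o)\subset Z_n$, and (4) completes the proof. ∎

## 6. Proof of Theorem B

For a point $x$ of a surface $X$, let $H_n(x)\subset X^{[n]}$ be the closed set of subschemes supported at $x$. Consider the condition

> $(\mathrm N_n)$: $X^{[n]}$ is normal of dimension $2n$ at every point of $H_n(x)$, and $\dim H_n(x)\le2n-2$.

It depends only on $\widehat{\mathcal O}_{X,x}$, because this ring determines $H_n(x)$ and the completed local rings of $X^{[n]}$ at its closed points.

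Near any subscheme, $X^{[n]}$ is étale locally the product of the Hilbert schemes of the connected pieces of that subscheme. Also $(X_{\rm reg})^{[n]}$ is smooth and irreducible of dimension $2n$ [Fo]. This gives the following statement.

> $(*)$ Suppose $(\mathrm N_\ell)$ holds at every singular point for $1\le\ell\le r$. Then the open subset of $X^{[n]}$ of subschemes of length at most $r$ at each singular point is normal of pure dimension $2n$. The complement of $(X_{\rm reg})^{[n]}$ in it has codimension at least two.

Theorem B therefore follows once $(\mathrm N_n)$ is proved for all $n$ and all rational double points.

**The graded case $(Y,o)$.** We use induction on $n$. For $n=1$ we have $Y^{[1]}=Y$. Let $n\ge2$. By $(*)$ with $r=n-1$, the scheme $U\setminus U_o$ is normal of pure dimension $2n+n^2$.

By Proposition 7, $\pi^{-1}(U_o)$ has codimension at least two in the Cohen–Macaulay scheme $Z^\circ$. So for every open $U'\subset U$, restriction of functions from $\pi^{-1}(U')$ to $\pi^{-1}(U'\setminus U_o)$ is bijective. Taking invariants gives
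$$\mathcal O(U')=\mathcal O(U'\setminus U_o).$$
Thus $\mathcal O_U$ has depth at least two at every point of $U_o$, closed or not. In particular, $U_o$ has codimension at least two. Serre's criterion shows that $U$ is normal. As $U\to Y^{[n]}$ is a $GL_n$-torsor, $(\mathrm N_n)$ follows.

**The general case.** Take $f$ as in (F2). Let $a,b,c$ be the weights of $x,y,z$, and let $h$ be the weight of $f_0$. The polynomial
$$t^{-h}f(t^ax,t^by,t^cz)$$
defines a family $\mathcal Y\to\mathbb A^1$. Its fibre at $0$ is $Y$, and every other fibre has the given singularity at the origin.

Let $\mathcal H\to\mathbb A^1$ be the relative Hilbert scheme of $n$ points. By the graded case, $\mathcal H_0=Y^{[n]}$ is integral and normal of dimension $2n$.

We claim that $\mathcal H$ is flat over $\mathbb A^1$ along $\mathcal H_0$. Let $\mathcal T\subset\mathcal O_{\mathcal H}$ be the ideal of $t$-power torsion. Since $\mathcal O_{\mathcal H}/\mathcal T$ has no $t$-torsion, $\mathcal T/t\mathcal T$ embeds in $\mathcal O_{\mathcal H_0}$. It vanishes at configurations of $n$ distinct smooth points, where $\mathcal H\to\mathbb A^1$ is smooth. As $\mathcal H_0$ is integral, we get $\mathcal T=t\mathcal T$, and so $\mathcal T=0$.

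The set of points at which $\mathcal H\to\mathbb A^1$ is flat with geometrically normal fibre of dimension $2n$ is open (EGA IV, 11.1.1 and §12.1). We have shown that it contains $\mathcal H_0$.

The locus $\mathcal P\subset\mathcal H$ of subschemes supported at the origin is proper over $\mathbb A^1$. So for general $t$, the fibre $\mathcal P_t$ lies in this open set, and
$$\dim\mathcal P_t\le\dim\mathcal P_0\le2n-2.$$
This is $(\mathrm N_n)$ for the given singularity. ∎

## 7. Proof of Theorem A

On a normal variety, a splitting extends across a closed subset of codimension at least two [BK, Lemma 1.1.7]. On a smooth variety, splittings correspond to certain sections of $\omega^{1-p}$, and such sections pull back to splitting sections under étale maps [BK, §1.3].

**Suppose $X$ is split.** By Theorem B it suffices to split $(X_{\rm reg})^{[n]}$. For $p>2$ this is the theorem of Kumar and Thomsen. We recall their construction, with a local computation that also covers $p=2$.

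Let $\sigma$ be a splitting section on $X_{\rm reg}$. Then $\sigma^{\boxtimes n}$ descends to a splitting section on the locus of reduced subschemes. The punctual Hilbert scheme of length $\ell$ at a smooth point has dimension $\ell-1$ [Ia]. Hence the subschemes with a point of multiplicity at least three have codimension at least two. It is therefore enough to extend the section across each curvilinear subscheme $D$.

Choose étale coordinates $x,y$ on a neighbourhood of $D$ such that $x$ embeds $D$ in $\mathbb A^1$. The images of nearby subschemes in $\mathbb A^2$ have equations
$$x^n+a_1x^{n-1}+\dots+a_n=0,\qquad y=b_0+b_1x+\dots+b_{n-1}x^{n-1}.$$
The $a_j$ and $b_j$ are étale coordinates on the Hilbert scheme near $D$. For distinct points $(x_j,y_j)$, two Vandermonde determinants cancel, giving
$$\bigwedge_j(dx_j\wedge dy_j)=\pm\,da_1\wedge\dots\wedge da_n\wedge db_0\wedge\dots\wedge db_{n-1}.$$
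Write $\sigma=h\,(dx\wedge dy)^{1-p}$. In these coordinates the descended section has coefficient $\prod_jh(x_j,y_j)$. This is the norm of $h$ from the universal subscheme, so it is regular at $D$. The extended section is a splitting because it is one on a dense open set.

**Suppose $X^{[n]}$ is split.** We argue as in [Yo]. Restrict the splitting to configurations of distinct smooth points, and pull it back to ordered configurations. It then extends to the normal variety $X^n$. Restriction to a slice $X\times\{\mathrm{pt}\}$ is a retraction of $\mathcal O_X\to\mathrm{pr}_{1*}\mathcal O_{X^n}$, so $X$ is split. ∎

## 8. Proof of Proposition C

Let $E$ be the elliptic curve with $j=0$. It is ordinary because $p\equiv1\pmod3$. Let $\mathbb Z/3$ act diagonally on $A=E\times E$ through an automorphism of $E$ of order three fixing the origin, and put $X=A/(\mathbb Z/3)$.

The surface $X$ has nine singular points, all of type $\frac13(1,1)$. It is split, because $A$ is split and $\mathcal O_X$ is a direct summand of the direct image of $\mathcal O_A$.

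Suppose $X^{[2]}$ is split. Then so is the normalization $H$ of the component containing the pairs of distinct smooth points [BK, Prop. 1.2.1 and Ex. 1.2.E(4)]. Let $\sigma$ be the splitting section on $H_{\rm reg}$.

The function field of $H$ is $k(A\times A)^\Gamma$, where $\Gamma=(\mathbb Z/3)^2\rtimes\mathfrak S_2$ acts freely outside a subset of codimension two. So $\sigma$ pulls back to a nonzero global section of $\omega_{A\times A}^{1-p}$. This section is $\Omega^{1-p}$ for a nowhere vanishing volume form $\Omega$.

Blow up the origin of $A\times A$, with exceptional divisor $\Delta\cong\mathbb P^3$. The form $\Omega$ vanishes to order three along $\Delta$.

We claim that $\Delta$ dominates a divisor $\Delta'\subset H$. Formally at the image of the origin, $X$ is the cone parametrized by the vector $c(a)\in k^4$ of cubic monomials in $a\in k^2$. Along a general arc $(ta,tb)$, the pair $\{t^3c(a),t^3c(b)\}$ tends to the length two subscheme at the vertex with tangent direction $c(a)-c(b)$. The secant lines of the twisted cubic cover a dense subset of $\mathbb P^3$. So these limits form a three-dimensional family, which proves the claim.

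The inertia group of $\Delta$ in $\Gamma$ is the diagonal $\mathbb Z/3$. Hence $\Delta$ is tamely ramified over $\Delta'$ with index three. A local generator of $\omega_H$ at the generic point of $\Delta'$ thus pulls back to a form vanishing to order two along $\Delta$. Comparing orders along $\Delta$ gives
$$3\operatorname{ord}_{\Delta'}(\sigma)+2(1-p)=3(1-p).$$
So $\operatorname{ord}_{\Delta'}(\sigma)=(1-p)/3<0$, contradicting the regularity of $\sigma$. ∎
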